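\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\scr}[1]{\mathscr{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}_\Sigma}
\newcommand{\V}{\mathcal{V}}
\newcommand{\EV}{\mathsf{E}^\Sigma V}
\newcommand{\Dirac}{\slashed{\mathcal{D}}}
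\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sg}{\mathrm{g}}
\newcommand{\hvee}{\mathrm{h}^\vee}
\newcommand{\fs}{[\![t]\!]}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ch}{Ch}

\title[The index of the Atiyah-Bott classes]{The Thom class of the maximal torus and the index of the Atiyah-Bott classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We give a short proof of Loizides' gauge theory analogue of the Teleman-Woodward index formula, for every genus and any positive number of boundary components. The K-theoretic Thom class of the locus of abelian connections turns out to be a scalar, that is, to come from the representation ring of the maximal torus. Multiplication by this scalar moves the index problem to a union of flat manifolds, where Riemann-Roch on the Jacobian solves it. Quasi-periodicity of the index allows the scalar to be cancelled. Neither the Kirillov-Berline-Vergne formula nor a fixed point formula is needed.
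\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simple compact Lie group, connected and simply connected. To a representation $V$ of $G$, Atiyah and Bott \cite{AB} attached a K-theory class on the moduli of $G$-bundles over a closed Riemann surface: the index of the family of Dirac operators coupled to $V$. Teleman \cite{Tel} conjectured, and Teleman and Woodward \cite{TW} proved, a deformation of the Verlinde formula which computes the index of the exponential of this class on the moduli stack.

Loizides \cite{Loi} found a counterpart in gauge theory. Let $\Sigma$ be a compact connected oriented surface of genus $\sg$ with $b\ge1$ boundary circles. The moduli space $\M$ of flat connections framed along $\partial\Sigma$ is a Hamiltonian space for the loop group of $\ul G=G^b$. The Dirac operators on $\Sigma$, with an Atiyah-Patodi-Singer boundary condition, define a class $\EV\in K_{\ul G}(\M)$. For each level $k>-\hvee$ there is an analytic index homomorphism $\ind^k_{\ul G}$, constructed in \cite{LoiIndex}, from a ring of \emph{admissible} classes to formal series of characters. Its values determine K-theoretic intersection pairings on moduli spaces of flat connections with prescribed boundary holonomies.

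In this article we give a short proof of the two theorems stated in the introduction of \cite{Loi}. The first is preparation for the second. Write $\Tr_V=\sum_\lambda n_\lambda e^\lambda$ for the character of $V$ on a maximal torus $T$; further notation is listed at the end of this section.

\begin{theorem}[Loizides]\label{t:class}
The class $\EV\in K_{\ul G}(\M)$ is admissible. Its image in $K_{\ul T}(\M)$ is $\ul W$-invariant, and for $\ul\eta=(\eta_1,\dots,\eta_b)\in\ul\Pi$,
\begin{equation}\label{e:shift}
\ul\eta^*\EV=\EV-\sum_{j=1}^b\sum_\lambda n_\lambda\pair{\lambda}{\eta_j}u_j^\lambda .
\end{equation}
\end{theorem}

Put $\ell=k+\hvee>0$ and
\[ v=\tfrac{1}{4\pi^2}\nabla\Tr_V=-\tfrac{1}{2\pi\ii}\sum_\lambda n_\lambda e^\lambda\lambda,\qquad
H_V=\sum_\lambda n_\lambda e^\lambda\,\lambda\otimes\lambda=-\dd v. \]
Let $\Phi(u)=u\exp(t\ell^{-1}v(u))$, where $t$ is a formal variable. For $g\in T$, let $g_t$ be the unique $\bC\fs$-point of $T_\bC$ with $\Phi(g_t)=g$.

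\begin{theorem}[Loizides]\label{t:main}
For every $f\in R(\ul G)$, with $G$ embedded diagonally in $\ul G$,
\[ \pair{\ind^k_{\ul G}(\exp(t\EV))}{f}=\sum_{g\in T_\ell^\reg/W}\Big(\frac{(-1)^{|\mathfrak R_+|}J(g_t)^2}{|T_\ell|\det(1-t\ell^{-1}H_V(g_t))}\Big)^{1-\sg}f(g_t). \]
\end{theorem}

The proof in \cite{Loi} rests on the fixed point formula of \cite{LoiIndex}. That formula is reached by passing from non-abelian localization in K-theory, through the cohomological index formula for transversally elliptic symbols and non-abelian localization in cohomology, to a Kirillov-Berline-Vergne formula, which is then summed and localized again. To apply it one must also construct equivariant Chern character forms for $\EV$ with controlled growth and controlled behavior along $\partial\Sigma$. We replace all of this by three steps.
\begin{enumerate}
\item The Thom class of the abelian connections is a scalar $P\in R(\ul T)$, because the Thom class of $T\subset G$ is one. A harmonic oscillator estimate then shows that $P$ times the index is an index on the abelian connections.
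\item The latter form a union of flat manifolds, on which the index is given by Riemann-Roch for the Jacobian.
\item By \eqref{e:shift} and Weyl antisymmetry, the index is a finite sum of point masses, and $P$ is invertible at the points which are needed.
\end{enumerate}
From \cite{Loi} we take only definitions. From \cite{LoiIndex} we take only the existence of the index homomorphism (Theorem \ref{t:index} below), which the statement of Theorem \ref{t:main} presupposes. That existence proof does use non-abelian localization, but we use none of the three index formulas of \cite{LoiIndex}.

The closest earlier argument is that of Teleman and Woodward for the moduli stack. The plan of forcing the index to be a sum of point masses at regular points, and computing the masses on Jacobians, is theirs, and the change of variables $\Phi$ appears in \cite{Tel,TW}. To discard the non-abelian bundles they use localization for transversally elliptic operators. Reduction to the same abelian locus also underlies the fixed point proof of the Verlinde formula in \cite{AMW}. What we add is step (1), an exact identity in place of a localization theorem. Its topological input is a theorem of McLeod \cite{McL} (see also \cite{KK}), and its analytic input is an elementary case of the method of Witten \cite{Wit} and Bismut-Lebeau \cite{BL}.

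Section \ref{s:setup} recalls the setting, and Section \ref{s:class} proves Theorem \ref{t:class}. Step (1) is carried out in Section \ref{s:abelian}, and steps (2) and (3) in Section \ref{s:formula}.

The disk illustrates the formula and settles a sign. Here the index is a sum over the lattice $\Pi$, and \eqref{e:shift} gives
\[ \ind^k_T(\exp(t\EV))=J\sum_{\eta\in\Pi}e^{\ell\eta}\exp\Big(-t\sum_\lambda n_\lambda\pair{\lambda}{\eta}e^\lambda\Big)=J\sum_{\eta\in\Pi}\Phi^*e^{\ell\eta}. \]
Poisson summation puts the Jacobian determinant $\det(1+t\ell^{-1}\dd v)$ of $\Phi$ in the denominator. The statement in \cite{Loi} describes $H_V$ as $+\dd v$, which is a sign slip. Our $H_V$ is the matrix used in the computation in \cite[Section 6.3]{Loi}, and it agrees with \cite[Theorem 1.2]{LoiIndex}.

\bigskip
\noindent\textbf{Notation.} We write $W$ for the Weyl group, $\mathfrak R\supset\mathfrak R_+$ for the roots and positive roots, $\hvee$ for the dual Coxeter number, $\Pi=\ker(\exp)\subset\ft$, and $\Lambda$ for the weight lattice, with $e^\lambda(\exp\xi)=e^{2\pi\ii\pair{\lambda}{\xi}}$. The basic inner product identifies $\ft$ with $\ft^*$, and $T_\ell=\ell^{-1}\Lambda/\Pi$. The Weyl denominator is $J=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})$, and
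\[ \Delta=J\bar J=\prod_{\alpha\in\mathfrak R}(1-e^\alpha)=(-1)^{|\mathfrak R_+|}J^2. \]
Underlined symbols refer to $\ul G=G^b$, and $\ul u=(u_1,\dots,u_b)$ is the variable on $\ul T$. The integral of a Fourier series over a torus is its constant term. Commutators are graded, and we often write $D+D'$ for $D\hotimes1+1\hotimes D'$.

\section{Framed moduli spaces and the index homomorphism}\label{s:setup}

\subsection{Framed moduli spaces}\label{s:moduli}
Our conventions are those of \cite{Loi}; see \cite{Don,MW} for the foundations. Parametrize each boundary circle $\partial_j\Sigma$ by $s\in\bR/\bZ$, so that the inward normal followed by $\partial_s$ is an oriented frame. Fix a metric on $\Sigma$ which is a product near the boundary.

Let $\A^\flat$ be the space of flat connections on $\Sigma\times G$ of a fixed Sobolev class greater than $1$. The gauge group $\G$ acts by $g\cdot A=\Ad_gA-\dd g\,g^{-1}$. If $\G_\partial$ is the subgroup which is trivial on $\partial\Sigma$, then $\A^\flat\to\M=\A^\flat/\G_\partial$ is a principal bundle. The loop group $L\ul G=\G/\G_\partial$ acts on $\M$ and preserves the symplectic form $\omega(a,a')=\int_\Sigma a\cdot a'$. The moment map is given by boundary values. There is a prequantum line bundle $L$, equivariant at level $1$, whose connection has Chern form $\omega$ and this moment map. An element $\ul\eta\in\ul\Pi$ acts as the loop $\exp(-s\ul\eta)$, so it adds $\ul\eta\,\dd s$ to boundary values in $\ul\ft$.

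Put $d=\sg+b-1$. The fundamental groupoid of $\Sigma$, based at the $b$ points $s=0$, is free on $2d$ paths. Holonomy along them identifies the quotient $M$ of $\M$ by the based loops with $G^{2d}$. Holonomy along a path from $\partial_i\Sigma$ to $\partial_j\Sigma$ transforms under $\ul G$ as $h\mapsto g_jhg_i^{-1}$. A point of $\M$ is a point of $M$ together with boundary connections having the corresponding holonomies.

Let $\cH$ be the space of closed and coclosed real $1$-forms on $\Sigma$ which pull back to a constant multiple of $\dd s$ on each boundary circle. By solving a Dirichlet problem one sees that the periods along the $2d$ paths identify $\cH$ with $\bR^{2d}$. Thus $T_1M=\cH\otimes\g$. The form $\int_\Sigma\alpha\wedge\beta$ on $\cH$ is symplectic, with a Darboux basis
\begin{equation}\label{e:darboux}
(\alpha_i,\beta_i)_{1\le i\le\sg},\qquad(\delta_j,\gamma_j)_{2\le j\le b}
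\end{equation}
obtained as follows. Let $\alpha_i,\beta_i$ be dual to the standard curves on the handles. Let $\gamma_j$ be the differential of the harmonic function equal to $1$ on $\partial_j\Sigma$ and $0$ on the other circles. These forms are a basis of $H^1(\Sigma,\partial\Sigma;\bZ)$. By Stokes' theorem $\int_\Sigma\beta\wedge\gamma_j=\int_{\partial_j\Sigma}\beta$ for $\beta\in\cH$. Hence the basis can be completed, and the coefficient of $\delta_j$ in $\beta$ is its period on $\partial_j\Sigma$.

\subsection{The index homomorphism}
We recall the construction of \cite{LMS,LoiIndex}. The global transversal $X\subset\M$ is a $\ul T\times\ul\Pi$-invariant manifold with boundary. It is a $\ul\Pi$-covering of the compact subset of $M$ where the boundary holonomies lie in a closed tubular neighborhood of $\ul T$. Where these holonomies lie in $\ul T$, it consists of the points whose boundary values are constant and lie in $\ul\ft$. These boundary values extend to a proper map $\mu\colon X\to\ul\ft$ with $\mu(\ul\eta\cdot x)=\mu(x)+\ul\eta$. We call $\ul\Pi$-invariant objects \emph{periodic}.

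The pullback of $TM$ to $\M$ has a graded spinor bundle $\scr S=\scr S_{\rm can}\otimes L^k$, equivariant at level $\ell$. In particular $\ul u\in\ul T$ and a lift $\hat\eta$ of $\ul\eta\in\ul\Pi$ act on it with
\begin{equation}\label{e:comm}
\ul u\,\hat\eta\,\ul u^{-1}\hat\eta^{-1}=\ul u^{\ell\ul\eta}.
\end{equation}
One obtains $\scr S_{\rm can}$ from the spinor bundle of an $\omega$-compatible complex structure by dividing out the spinor module of the loops of mean zero. At the trivial connection, the directions generated by these loops have symplectic complement $\cH\otimes\g$. So the grading of $\scr S$ gives $M$ the symplectic orientation of $T_1M=\cH\otimes\g$.

The anti-canonical line bundle $\scr L$ of $\scr S$ has level $2\ell$. Therefore $\scr L\otimes L^{-2\ell}$ descends to $M$, where it is trivial because $H^2_{\ul G}(G^{2d};\bZ)=0$ (cf.\ \cite{MWcob}). We give $\scr L\simeq L^{2\ell}$ the prequantum connection.

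Give the interior $X^\circ$ a complete invariant metric, larger than one pulled back from $M$. The operator $\Dirac$ is the Dirac operator of $\scr S$, twisted by the graded module $\scr S_{\ul\ft^\perp}=\wedge\ul{\mathfrak n}^-\otimes\bC_{\ul\rho}$ of character $\ul J$, plus a periodic potential representing the Bott class of $\ul\ft^\perp$. The potential tends to infinity at $\partial X$, where its square dominates its derivative.

A cycle $(\E,\nabla,Q)$ consists of a graded $\ul T$-equivariant Hilbert bundle, a smooth equivariant family $Q$ of odd self-adjoint operators with compact resolvent, and an invariant unitary connection preserving their domains. It is \emph{admissible} if $\nabla Q$ and the moments $\mathcal L_\xi-\nabla_{\xi_X}$, $\xi\in\ul\ft$, are bounded over $X$. Tensor products of admissible cycles are admissible, and their classes form a ring $K^\ad_{\ul T}(\M)$.

\begin{theorem}[{\cite[Section 1]{LoiIndex}}]\label{t:index}
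For an admissible cycle, the coupled operator $\Dirac+Q$ is Fredholm on each weight space of $\ul T$. Its index depends only on the K-theory class, and defines an $R(\ul T)$-linear map $\ind^k_{\ul T}$ from $K^\ad_{\ul T}(\M)$ to formal Fourier series on $\ul T$. The index of a $\ul G$-equivariant class is $\ul W$-antisymmetric.
\end{theorem}

By definition $\ul J\cdot\ind^k_{\ul G}=\ind^k_{\ul T}$, so the Weyl integration formula gives
\begin{equation}\label{e:weyl}
\pair{\ind^k_{\ul G}(\mathsf E)}{f}=\frac1{|\ul W|}\int_{\ul T}\bar{\ul J}f\,\ind^k_{\ul T}(\mathsf E).
\end{equation}
The lift $\hat\eta$ intertwines the operators attached to a cycle and to its pullback. By \eqref{e:comm},
\begin{equation}\label{e:period}
\ind^k_{\ul T}(\mathsf E)=e^{\ell\ul\eta}\ind^k_{\ul T}(\ul\eta^*\mathsf E).
\end{equation}

In all our cycles $(\E,\nabla)$ will be periodic, with curvature a continuous form with values in bounded operators. The following standard facts (cf.\ \cite{LS}) then apply.

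\begin{lemma}\label{l:compact}
For such an admissible cycle, $\Dirac+Q$ has compact resolvent on each weight space. Its index is unchanged if the metric is modified, $\ul T$-invariantly, over a compact subset of $X^\circ/\ul\Pi$.
\end{lemma}
\begin{proof}
Since $[\Dirac,Q]$ is bounded, the graph norm of $\psi$ controls $\|\Dirac\psi\|$ and $\|Q\psi\|$. Hence it controls the potential term. By the Lichnerowicz formula it also controls the $L^2$ norm of $\nabla\psi$ over any periodic $X_0\subset X^\circ$ with compact quotient. On a weight space, \eqref{e:comm} gives $\nabla_{\xi_X}=-2\pi\ii\ell\pair{\mu}{\xi}+O(1)$ over $X_0$, so the norm of $|\mu|\psi$ over $X_0$ is controlled too. Thus sections of bounded graph norm are uniformly small outside a large compact set. The Rellich lemma and compactness of the resolvent of $Q$ give the first claim.

Along a path of metrics which is constant outside $X_0$, identify the spinor bundles in the usual way. By the bound on $\nabla\psi$, the operators have a common domain and vary continuously on it.
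\end{proof}

\section{The Atiyah-Bott class}\label{s:class}
As in \cite{Loi}, fix a spin structure on $\Sigma$ which is antiperiodic on each boundary circle. For $A\in\A^\flat$ let $D_A^+$ be the positive Dirac operator, that is $\bar\partial_A$ on spinors, coupled to $V$. In terms of the inward collar coordinate $r$, the operator $D_0^+$ is a unitary multiple of $\partial_r+\partial$. Here $\partial=\ii\,\dd/\dd s$ has spectrum $(2\bZ+1)\pi$. Let $B_{<a}$ be the closed span of its eigenvectors with eigenvalue less than $a$.

The boundary condition $B_{<0}$ is elliptic \cite{APS,BB}. So $D_A^+$ with this condition, together with its adjoint, forms an odd self-adjoint operator $Q_A$ with compact resolvent. Its domain is independent of $A$, and $Q_A-Q_{A'}$ is Clifford multiplication by $A-A'$. The boundary condition is preserved by the gauge transformations which are locally constant on $\partial\Sigma$. Hence $Q$ descends to a $\ul G$-equivariant family on the $L\ul G$-equivariant Hilbert bundle
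\[ \E=\A^\flat\times_{\G_\partial}L^2(\Sigma,S^\Sigma\otimes V). \]
Locally $Q$ is a fixed operator plus a smooth function with values in bounded operators, so its bounded transform is norm continuous. Its class is $\EV$.

\begin{proof}[Proof of Theorem \ref{t:class}]
Call $a\in T_A\A^\flat$ horizontal if $\dd_A^*a=0$. Unique solvability of the Dirichlet problem for $\dd_A^*\dd_A$ makes this a $\G$-invariant principal connection on $\A^\flat\to\M$. The induced connection $\nabla$ on $\E$ is periodic, and it preserves the domains because $\G_\partial$ does. The derivative of $Q$ along a tangent vector is Clifford multiplication by its horizontal lift. The moment of $\xi\in\ul\ft$ is, up to sign, multiplication by the $\dd_A$-harmonic extension of $\xi$ to $\Sigma$. The curvature is likewise a multiplication operator. The norms of these operators are continuous and periodic, and $X/\ul\Pi$ is compact. This proves admissibility. The class is $\ul W$-invariant because it is $\ul G$-equivariant.

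On sections of the weight space $V_\lambda$ over $\partial_j\Sigma$, the loop $\ul\eta$ acts by $e^{-2\pi\ii qs}$ with $q=\pair{\lambda}{\eta_j}$. This raises the eigenvalues of $\partial$ by $2\pi q$. So $\ul\eta^*Q$ is given by the same differential operators as $Q$, with the condition $B_{<-2\pi q}$ on these sections. Enlarging a boundary condition by a finite dimensional $\ul T$-module $Y$ adds $[Y]$ to the class of the family, since the inclusion of domains is a Fredholm family with constant cokernel $Y$. There are $|q|$ eigenvalues between $-2\pi q$ and $0$, and $\ul T$ acts on each eigenspace by $n_\lambda$ copies of $u_j^\lambda$. This gives \eqref{e:shift}.
\end{proof}

\section{Restriction to abelian connections}\label{s:abelian}

\subsection{The abelian locus}
Let $F=T^{2d}\subset M$, and let $\widetilde F\subset X^\circ$ be its preimage. The boundary holonomies of a point of $F$ have product $1$, so $\sum_j\mu_j$ takes values in $\Pi$ on $\widetilde F$. Let $F_\eta$ be the fiber over $\eta$. Then
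\[ \widetilde F=\bigsqcup_{\eta\in\Pi}F_\eta,\qquad F_\eta=(\eta,0,\dots,0)\cdot F_0 . \]
The flat connections in $\cH\otimes\ft$ map onto $F_0$. Two of them have the same image exactly when their difference has periods in $\Pi$ and zero boundary values, that is, lies in $H^1(\Sigma,\partial\Sigma;\Pi)$. Let $T'=\{1\}\times T^{b-1}$, with Lie algebra $\ft'$. The basis \eqref{e:darboux} gives a product of symplectic manifolds
\begin{equation}\label{e:product}
F_0=Z\times(T'\times\ft').
\end{equation}
Here $Z\simeq T^{2\sg}$, the Jacobian, consists of the connections $\sum_i(x_i\alpha_i+x_i'\beta_i)$ with $x_i,x_i'\in\ft/\Pi$. The group $\ul T$ is the product of the diagonal $T$, which acts trivially, and $T'$, which translates the middle factor. The last coordinate is $y=(\mu_2,\dots,\mu_b)$. We give $\widetilde F$ the periodic flat metric for which \eqref{e:product} is a Riemannian product, with the basic inner product on each copy of $\ft$.

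\subsection{The Thom class}
Let $\p=(\ft^\perp)^{2d}=\cH\otimes\ft^\perp$. The map $(h,w)\mapsto\exp(w)h$ identifies a small tube in $F\times\p$ with a neighborhood of $F$ in $M$. It is equivariant if $\ul T$ acts on each summand $\ft^\perp$ through the appropriate factor $T$. Orient $\p$ symplectically, and let $S_\p$ be its graded spin module. This is a $\ul T$-module because $\rho\in\Lambda$.

The Thom class $\tau\in K_{\ul T}(M)$ of $F$ is represented by a graded vector bundle $\V$ with an odd self-adjoint endomorphism $\sigma$, invertible off $F$. On the tube $\V=S_\p^*$, and $\sigma$ is Clifford multiplication by $w$, normalized by $\sigma^2=|w|^2$. To extend the pair over $M$, use $\sigma$ to identify the two halves of $\V$. Then $\V$ is trivial and $\sigma$ is constant outside a slightly larger tube. We choose an invariant connection on $\V$ which is trivial on the tube and outside the larger one.

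\begin{proposition}\label{p:thom}
There is $P\in R(\ul T)$ with $\tau=P\cdot1$. Its restriction to the diagonal $T$ is $\Delta^d$.
\end{proposition}
\begin{proof}
For simply connected $G$, the natural map
\[ R(T\times T)\longrightarrow K_{T\times T}(G)=K_T(G/T) \]
is onto \cite{McL,KK}. So the Thom class of $T\subset G$ comes from $R(T\times T)$. Each of the $2d$ coordinates $M\to G$ is equivariant for a homomorphism $\ul T\to T\times T$. Up to sign, $\tau$ is the product of the pullbacks of the Thom class of $T$ by these coordinates. This gives $P$.

Now restrict to the point $1\in M$, which is fixed by the diagonal. We find that $P|_T$ is the character of $S_\p^*$. A compatible complex structure on $\cH$ identifies $\p$ with $(\ft^\perp_\bC)^d$, preserving orientation. So $S_\p=\wedge(\ft^\perp_\bC)^d$ as a $T$-module, which is self-dual with character $\Delta^d$.
\end{proof}

\subsection{The restriction formula}
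We first isolate a fact about operators.

\begin{lemma}\label{l:block}
Let $D$, $D'$ be odd self-adjoint operators in graded Hilbert spaces $H$, $H'$, where $D$ has compact resolvent. Let $\iota\colon H'\to H$ be an even isometry such that $K=D\iota-\iota D'$ is defined and bounded on a core for $D'$. Suppose there is $C>\|K\|$ with $\|D\psi\|\ge C\|\psi\|$ for all $\psi$ in the domain of $D$ with $\iota^*\psi=0$. Then $D'$ has compact resolvent and the same index as $D$.
\end{lemma}
\begin{proof}
Both $\iota$ and $\iota^*$ preserve domains, so $D$ has a block form on $H=\iota H'\oplus\ker\iota^*$. The first diagonal block is $D'+\iota^*K$. The off-diagonal blocks are $(1-\iota\iota^*)K$ and its adjoint. Thus $D$ is a bounded perturbation of $D'\oplus D''$, where the second diagonal block satisfies $\|D''\psi\|\ge(C-\|K\|)\|\psi\|$ and so is invertible. Bounded perturbations preserve both compactness of the resolvent and, given this, the index.
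\end{proof}

Write $\scr S|_{\widetilde F}=\scr S_F\hotimes S_\p$. Then $\scr S_F$ is a spinor bundle on $\widetilde F$, for the symplectic orientation, with anti-canonical bundle $L^{2\ell}$. For $m\ge0$, let $D_m$ be its Dirac operator coupled to the $m$-th tensor power of $(\E,\nabla,Q)$.

\begin{proposition}\label{p:restrict}
The operator $D_m$ has compact resolvent on each weight space, and
\[ P\cdot\ind^k_{\ul T}\big((\EV)^m\big)=\ul J\cdot\ind_{\ul T}(D_m). \]
\end{proposition}
\begin{proof}
Lift the tube around $F$ to $U=\widetilde F\times\{|w|<\epsilon\}\subset X^\circ$. By Lemma \ref{l:compact} we may assume that the metric on $U$ is a product. For $N\ge0$, let $D^{(N)}$ be $\Dirac$ coupled to the tensor product of $(\E,\nabla,Q)^{\otimes m}$ with $(\V,N\sigma)$. By Theorem \ref{t:index} and Proposition \ref{p:thom}, its index is the left hand side.

Parallel transport along rays identifies all bundles on $U$ with pullbacks from $\widetilde F$. Since $S_\p\hotimes S_\p^*=\wedge\p_\bC$, we have over $U$
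\begin{equation}\label{e:model}
D^{(N)}=D'\hotimes1+1\hotimes\B_N+K_0,\qquad\B_N=\dd+\dd^*+N\big(w\wedge{}+(w\wedge)^*\big).
\end{equation}
Here $D'$ is $D_m$ twisted by $\scr S_{\ul\ft^\perp}$, so its index is the right hand side. The term $K_0$ is independent of $N$ and bounded. Indeed it consists of the Bott potential and the variation of the connections along rays, which are periodic, and the variation of $Q$, which is bounded by admissibility. The oscillator $\B_N$ on $\p$ has kernel spanned by the even invariant function $\varphi=e^{-N|w|^2/2}$, and $\B_N^2\ge2N$ on its orthogonal complement.

Choose smooth functions $\chi_0,\chi_1$ of $|w|$ with $\chi_0^2+\chi_1^2=1$, such that $\chi_0$ has compact support in $|w|<\epsilon$ and $\chi_1$ vanishes near $0$. Extend them to $X$ by $0$ and $1$. Define an equivariant isometry
\[ \iota\psi=\psi\otimes\chi_0\varphi/\|\chi_0\varphi\|. \]
Since $|\B_N(\chi_0\varphi)|=|\dd\chi_0|\varphi$, the operator $D^{(N)}\iota-\iota D'$ is bounded uniformly in $N\ge1$.

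Suppose $\iota^*\psi=0$. Then $\chi_0\psi$ is orthogonal to $\varphi$ in each fiber. The first two terms of \eqref{e:model} anticommute, so
\[ \|D^{(N)}\chi_0\psi\|\ge(\sqrt{2N}-\|K_0\|)\|\chi_0\psi\|. \]
On the support of $\chi_1$ we have $\sigma^2\ge c>0$. Also $[D^{(0)},\sigma]$ is Clifford multiplication by $\nabla\sigma$, which is bounded. Expanding the square of $D^{(N)}=D^{(0)}+N\sigma$ gives
\[ \|D^{(N)}\chi_1\psi\|^2\ge(cN^2-CN)\|\chi_1\psi\|^2. \]
Finally, because $\chi_0\dd\chi_0+\chi_1\dd\chi_1=0$,
\[ \|D^{(N)}\psi\|^2=\sum_{i=0,1}\Big(\|D^{(N)}\chi_i\psi\|^2-\big\||\dd\chi_i|\psi\big\|^2\Big). \]
So the lower bound for $D^{(N)}$ on $\ker\iota^*$ tends to infinity with $N$. For large $N$, Lemma \ref{l:block} applies on each weight space.
\end{proof}

\section{The Teleman-Woodward formula}\label{s:formula}

\subsection{A change of variables}
The map $\Phi$ acts on $\bC R(T)\fs$ by the $\bC\fs$-linear automorphism
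\begin{equation}\label{e:Phi}
\Phi^*e^\nu=e^\nu\exp\Big(-t\ell^{-1}\sum_\lambda n_\lambda\pair{\lambda}{\nu}e^\lambda\Big).
\end{equation}
It commutes with $W$, and $(\Phi^*h)(g_t)=h(g)$. Its Jacobian determinant is the unit
\[ \kappa=\det(1-t\ell^{-1}H_V). \]

\begin{lemma}\label{l:poisson}
For $f\in\bC R(T)\fs$,
\[ \sum_{\eta\in\Pi}\int_Tf\,\Phi^*e^{\ell\eta}=\frac1{|T_\ell|}\sum_{g\in T_\ell}\frac{f(g_t)}{\kappa(g_t)}. \]
\end{lemma}
\begin{proof}
For $h\in\bC R(T)$, the $t$-derivative of the top degree form $\Phi^*(h\,\dd u)$ is exact, by Cartan's formula. So $\int_T\kappa\,\Phi^*h=\int_Th$, and this extends $\bC\fs$-linearly. Write $f=\kappa\,\Phi^*h$. The left hand side becomes $\sum_\eta\int_The^{\ell\eta}$. This is the average of $h$ over $T_\ell$, since $\ell\Pi$ is the annihilator of $T_\ell$ in $\Lambda$.
\end{proof}

\subsection{The index on the abelian locus}
For $\lambda\in\Lambda$, define a $2$-form on $Z$ by $\theta_\lambda=\sum_i\dd\pair{\lambda}{x_i}\wedge\dd\pair{\lambda}{x_i'}$.

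\begin{lemma}\label{l:chern}
The $T$-equivariant Chern character of $\EV|_Z$ is $-\sum_\lambda n_\lambda e^\lambda\theta_\lambda$.
\end{lemma}
\begin{proof}
Over $Z$ the family splits into weight lines, so we may take $V=\bC_\lambda$. After a gauge transformation, we may replace $\alpha_i,\beta_i$ by forms supported in the interior of $\Sigma$. The family then extends trivially to the closed surface $\bar\Sigma$ obtained by capping the boundary with disks.

The two families have the same index. Indeed, by compactness of $Z$ and unique continuation, both become surjective after adjoining the same finite set of sections supported in the interior of $\Sigma$. The holomorphic spinors on the collar are combinations of the $e^{-a(r+\ii s)}$ with $a\in(2\bZ+1)\pi$, and those with $a<0$ are the ones which extend over the cap. So $B_{<0}$ is exactly the space of boundary values of holomorphic spinors on the caps. Restriction to $\Sigma$ therefore identifies the kernels of the two enlarged families.

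The line bundle on $Z\times\bar\Sigma$ has $c_1=\pm\sum_i(\dd\pair{\lambda}{x_i}\wedge\alpha_i+\dd\pair{\lambda}{x_i'}\wedge\beta_i)$. The families index theorem \cite{AS} gives $\int_{\bar\Sigma}e^{c_1}=-\theta_\lambda$.
\end{proof}

\begin{proposition}\label{p:flat}
For $f\in R(\ul T)$ and $\eta\in\Pi$,
\[ \sum_{m\ge0}\frac{t^m}{m!}\int_{\ul T}f\cdot\ind_{\ul T}(D_m|_{F_\eta})=\int_Tf|_T\,\big(|T_\ell|\kappa\big)^{\sg}\,\Phi^*e^{\ell\eta}. \]
\end{proposition}
\begin{proof}
We may assume that $f$ is a one-dimensional character, and include it in the coefficient bundle. Translate $F_\eta$ to $F_0$. By \eqref{e:comm} this twists the coefficients by $u_1^{\ell\eta}$. It also replaces $Q$ by $\eta^*Q$, which differs from $Q$ only in its constant boundary condition. We compute the $T$-equivariant index on the $T'$-invariant sections, and then take its constant term.

On $F_0$, the bundle $\scr S_F$ is the constant spinor module tensored with a square root $L'$ of $L^{2\ell}$. Thus $L'$ has Chern form $\ell\omega$ and moment map $\ell\mu$. In terms of \eqref{e:product}, it is the exterior product of a line bundle on $Z$ with Chern form $\ell\omega$ and the standard line bundle on $T'\times\ft'$. The diagonal $T$ acts on it trivially, since $\sum_j\mu_j=0$. On $T'$-invariant sections, the Dirac operator of $T'\times\ft'$ is the oscillator $\B$ on $\ft'$ which, in each orthonormal coordinate, has positive part $\partial_y+2\pi\ell y$. Its kernel is one-dimensional and even.

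The subspace $\cH\otimes\ft\subset\A^\flat$ is horizontal, and the lattice $H^1(\Sigma,\partial\Sigma;\Pi)$ acts without changing $y$. So $(\E,\nabla)$ is pulled back from $y=0$, and the family of operators depends affinely on $y$. Identify $T'$-invariant sections with sections over $Z\times\{1\}\times\ft'$. Up to a bounded term coming from the moments of the coefficient bundle, our operator is the case $\varepsilon=1$ of
\[ D(\varepsilon)=D_Z+\B+Q_Z+\varepsilon q(y),\qquad0\le\varepsilon\le1. \]
Here $D_Z$ is the Dirac operator of $L'|_Z$, the family $Q_Z$ on $Z$ represents $fe^{\ell\eta}(\eta^*\EV)^m$, and $q$ is linear in $y$ with values in bounded operators. The commutator $[\B,D(\varepsilon)-\B]=\varepsilon[\B,q]$ is bounded. Hence, uniformly in $\varepsilon$,
\[ \|D(\varepsilon)\psi\|^2\ge\|\B\psi\|^2-C\|\psi\|^2\ge4\pi^2\ell^2\big\||y|\psi\big\|^2-C'\|\psi\|^2. \]
So $q$ is uniformly bounded relative to $D(\varepsilon)$. By the Kato-Rellich theorem, applied in small steps, the $D(\varepsilon)$ form a continuous path of self-adjoint operators with a common domain. They have compact resolvent on each weight space of $T$, and constant index.

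At $\varepsilon=0$ the oscillator splits off, leaving $D_Z+Q_Z$ on the closed manifold $Z$. The index of this operator is that of $D_Z$ twisted by the index bundle of $Q_Z$, since it represents their Kasparov product \cite{Kuc}. Apply the Atiyah-Singer theorem on the torus $Z$, with \eqref{e:shift} and Lemma \ref{l:chern}, and sum over $m$. By \eqref{e:Phi} the result is
\[ f|_T\,\Phi^*e^{\ell\eta}\int_Z\exp\Big(\ell\omega-t\sum_\lambda n_\lambda e^\lambda\theta_\lambda\Big). \]
In orthonormal coordinates the exponent is $\sum_{i,p,q}(\ell-tH_V)_{pq}\,\dd x_i^p\wedge\dd x_i'^q$. Each of the $\sg$ handles thus contributes
\[ \operatorname{vol}(T)^2\det(\ell-tH_V)=|\Lambda/\Pi|\,\ell^{\dim T}\kappa=|T_\ell|\kappa.\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Define a $\bC\fs$-linear functional on $\bC R(\ul T)\fs$ by
\[ \I(f)=\int_{\ul T}f\cdot\ind^k_{\ul T}(\exp(t\EV)). \]
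Let $\Phi$ act on each factor of $\ul T$. Equations \eqref{e:shift}, \eqref{e:period} and \eqref{e:Phi} give $\I(f\,\Phi^*e^{\ell\ul\eta})=\I(f)$ for all $\ul\eta\in\ul\Pi$. So $\I\circ\Phi^*$ factors through $\bC[\ul\Lambda/\ell\ul\Pi]\fs$, the ring of $\bC\fs$-valued functions on $\ul T_\ell$. That is,
\[ \I(f)=\sum_{\ul g\in\ul T_\ell}c_{\ul g}\,f(\ul g_t) \]
for unique coefficients $c_{\ul g}\in\bC\fs$.

Antisymmetry gives $c_{\ul w\ul g}=(-1)^{l(\ul w)}c_{\ul g}$. A singular element is fixed by a reflection, so $c_{\ul g}=0$ unless $\ul g$ is regular. Next, for $h\in R(G)$, the classes $h(u_1)$ and $h(u_j)$ are equal in $K_{\ul T}(M)$, because holonomy along a path from $\partial_1\Sigma$ to $\partial_j\Sigma$ identifies the corresponding bundles. So $\I$ vanishes on all multiples of $h(u_1)-h(u_j)$. Characters separate conjugacy classes, hence $c_{\ul g}=0$ unless $\ul g$ is $\ul W$-conjugate to a diagonal element. Write $c_g=c_{(g,\dots,g)}$. Since $W$ acts freely on $T^\reg$, equation \eqref{e:weyl} becomes
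\begin{equation}\label{e:sum}
\pair{\ind^k_{\ul G}(\exp(t\EV))}{f}=\sum_{g\in T_\ell^\reg/W}c_g\,\bar J(g_t)^bf(g_t),\qquad f\in R(\ul G).
\end{equation}

It remains to find $c_g$. The index of $D_m$ is the sum of its indices on the $F_\eta$, and in each weight this sum is finite. Propositions \ref{p:restrict} and \ref{p:flat}, followed by Lemma \ref{l:poisson}, therefore give for all $f\in R(\ul T)$
\[ \I(Pf)=\sum_{\eta\in\Pi}\int_Tf\,J^b\big(|T_\ell|\kappa\big)^{\sg}\,\Phi^*e^{\ell\eta}
=\sum_{g\in T_\ell}J(g_t)^b\big(|T_\ell|\kappa(g_t)\big)^{\sg-1}f(g_t). \]
Compare the coefficients of $f(g_t)$, using $P|_T=\Delta^d$:
\[ c_g\,\Delta(g_t)^{\sg+b-1}=J(g_t)^b\big(|T_\ell|\kappa(g_t)\big)^{\sg-1}. \]
For regular $g$ the series $\Delta(g_t)$ is invertible. Since $J\bar J=\Delta$, we obtain
\[ c_g\,\bar J(g_t)^b=\Big(\frac{\Delta(g_t)}{|T_\ell|\kappa(g_t)}\Big)^{1-\sg}. \]
Substituting this in \eqref{e:sum} proves the theorem. \qed

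\begin{remark}
The same proof computes the index of $\exp(\sum_it_i\mathsf E^\Sigma V_i)$. One replaces $t\Tr_V$ by $\sum_it_i\Tr_{V_i}$ throughout, and the powers of $\EV$ by monomials in the $\mathsf E^\Sigma V_i$.
\end{remark}

\end{document}
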